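\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\av#1{\langle#1\rangle}
\def\d{\mathrm{d}}
\def\vec#1{\mathbf{#1}}
\def\tp{t_\text{P}}
\def\Oc{\Omega_\text{C}}
\def\D{\mathcal{D}}

\begin{document}

\title{Bounding the gravitational Lamb shift in cold atom traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy shift of a trapped Bose gas in the graviton vacuum, to first order in Newton's constant. The repulsion between the atoms is treated exactly, the stress of the trap is included, and no multipole expansion is made. We prove an explicit bound on the ground-state shift that is logarithmic in the ultraviolet cutoff and, for a dilute gas of up to about $10^{17}$ atoms, linear in the atom number. This excludes the cubic law proposed by Wang, Bingham and Mendon\c{c}a, even with their cutoff. For an elongated trap we obtain matching upper and lower bounds on the long-wavelength shift. It is quadratic in the length, with a coefficient that does not depend on the interactions. In the quadrupole limit, the shifts of the center of mass frequencies are independent of the atom number.
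\end{abstract}

\section{Introduction}

A Bose--Einstein condensate places many atoms in one quantum state whose frequencies can be measured accurately. It is therefore natural to ask whether it can amplify the gravitational counterpart of the Lamb shift \cite{Bethe}. Wang, Bingham and Mendon\c{c}a \cite{WBM} argued that it can (see also \cite{DosSantos}). They described $N$ atoms of mass $m$ as a single particle on a fluctuating geodesic, and cut off the fluctuations at the frequency $\Omega=Nmc^2/\hbar$. For a trap of length $L$ and transverse frequency $\omega$ they estimated
\begin{equation}
\Delta E\approx\frac{16}{27\pi}\,\frac{(Nm)^3}{m_\text{P}^2}\,\omega^2L^2 ,
\label{old}
\end{equation}
where $m_\text{P}$ is the Planck mass. For $10^8$ rubidium atoms they obtained $0.5\%$ of $\hbar\omega$.

The field has since been treated quantum mechanically. Oniga and Wang derived master equations for bound particles and found collective radiation \cite{Oniga}. Toro\v{s}, Mazumdar and Bose noted that the quadrupole coupling of an oscillator to gravitons is independent of its mass \cite{Toros}, and the resulting decoherence is small \cite{Buza}. Closest to our problem, Malcolm \emph{et al.} calculated the level shifts of one oscillator mode in the long-wavelength approximation \cite{Malcolm}. They found a logarithmic or cubic cutoff dependence, according to the position variable used. Related shifts have been considered in anti-de Sitter space \cite{Biswas} and for rotational levels \cite{Benz}.

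A long-wavelength calculation cannot decide whether \eqref{old} is right, since the modes that dominate \eqref{old} are far shorter than an atom. One needs all multipoles of an interacting many-body system, with estimates that are uniform in $N$. Bounds on the $N$-dependence of self-energies exist in electrodynamics \cite{LiebLoss}, but we know of none for the present problem.

In this paper we obtain such bounds from sum rules for the stress tensor, using the moment method familiar from trapped gases \cite{Stringari} and viscosity theory \cite{Taylor}. The main result, Eq.~\eqref{main1}, holds for every cutoff and replaces $N^3$ by at most $N\ln N$ at the cutoff of \cite{WBM}. Eqs.~\eqref{EL}--\eqref{main2} show that the $L^2$ law survives and give its exact coefficient. Eq.~\eqref{main3} gives the shifts of the center of mass frequencies.

\section{Coupling to gravitational fluctuations}

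We write the spatial metric as $\delta_{ij}+h_{ij}$, where $h_{ij}$ is the transverse-traceless field
\begin{equation}
h_{ij}(\vec y)=\sum_{\lambda=1}^2\int\frac{\d^3k}{(2\pi)^{3/2}}
\sqrt{\frac{16\pi G\hbar}{c^2\nu}}\;e_{ij}(\vec k,\lambda)
\left[a_{\vec k\lambda}e^{i\vec k\cdot\vec y}+\text{h.c.}\right],
\qquad \nu=ck .
\label{h}
\end{equation}
The polarization tensors are real, symmetric and traceless, with $e_{ij}k_j=0$ and $e_{ij}e_{ij}=1$. This gives $\av{h_{ij}h_{ij}}=(16/\pi)\tp^2\int_0^\Omega\nu\,\d\nu$ with $\tp^2=G\hbar/c^5$, which is the spectrum used in \cite{WBM}. An overline will denote the sum over $\lambda$ and the average over directions of $\vec k$, so that
\begin{equation}
\overline{1}=2,\qquad
\overline{e_{ij}e_{ln}}=\tfrac15\left(\delta_{il}\delta_{jn}+\delta_{in}\delta_{jl}-\tfrac23\delta_{ij}\delta_{ln}\right).
\label{pol}
\end{equation}

Matter with stress (momentum flux) $\sigma_{ij}$ couples through $-\frac12\int h_{ij}\sigma_{ij}\,\d^3y$. Each mode therefore acts through the operator
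\begin{equation}
S=e_{ij}\int\sigma_{ij}(\vec y)\,e^{-i\vec k\cdot\vec y}\,\d^3y .
\end{equation}
Terms quadratic in $h_{ij}$ enter at order $G$ only through their vacuum average. This changes the atomic mass and the one- and two-body potentials. We absorb it, as usual, by giving these their measured values.

Let $\psi$ be the ground state of the matter Hamiltonian $H$, with energy $E_N$, and put $K=(H-E_N)/\hbar\ge0$. Second-order perturbation theory with \eqref{h} gives
\begin{equation}
E^{(2)}=-\frac{2\tp^2}{\pi\hbar}\int_0^\Omega\d\nu\;
\overline{\Big\langle S\psi,\frac{\nu}{\nu+K}S\psi\Big\rangle} .
\label{E2}
\end{equation}
Replacing $K$ by zero gives the instantaneous stress--stress interaction of classical general relativity. Like the Newtonian energy, this is not part of the Lamb shift. Following Bethe \cite{Bethe}, we subtract it throughout the nonrelativistic range $\nu\le\Oc=mc^2/\hbar$:
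\begin{equation}
\Delta E=E^{(2)}-E_\text{st},\qquad
E_\text{st}=-\frac{2\tp^2}{\pi\hbar}\int_0^{\min(\Omega,\Oc)}\overline{\|S\psi\|^2}\,\d\nu .
\label{def}
\end{equation}
We shall bound $E_\text{st}$ as well. For $\Omega\le\Oc$ we have
\begin{equation}
\Delta E=\frac{2\tp^2}{\pi\hbar}\int_0^\Omega\overline{\|S\|_\nu^2}\,\d\nu,
\qquad
\|O\|_\nu^2:=\Big\langle O\psi,\frac{K}{\nu+K}O\psi\Big\rangle .
\label{DE}
\end{equation}
In this range the shift is upward and increases with $\Omega$. The seminorm in \eqref{DE} satisfies
\begin{equation}
\|O\|_\nu^2\le\min\left(\|O\psi\|^2,\ \nu^{-1}\|K^{1/2}O\psi\|^2\right).
\label{min}
\end{equation}
Above $\Oc$ a nonrelativistic description is not physically reliable. We retain those modes in order to test the nonrelativistic estimate \eqref{old} with its own cutoff.

\section{Stress perturbations}

We consider the Hamiltonian
\begin{equation}
H=\sum_{a=1}^N\Big[\frac{p_a^2}{2m}+U(\vec x_a)\Big]+\sum_{a<b}w(\vec x_a-\vec x_b),
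\qquad U=\frac m2\sum_i\omega_i^2x_i^2 ,
\label{H}
\end{equation}
with $\omega_1=\omega_2=\omega$ and $0<\omega_3=\omega_z\le\omega$. The potential $w\ge0$ is radial, integrable and smooth, with bounded derivatives. We assume that for some length $\ell$ and number $\gamma\ge1$
\begin{equation}
|\vec x|^n\,|\nabla^{j+n}w|\le\gamma^n\ell^{-j}\,w ,\qquad 0\le n\le2,\quad 0\le j\le4-n ,
\label{w}
\end{equation}
where $|\cdot|$ is the Euclidean norm of a tensor. For example, $w_0(1+|\vec x|^2/r_0^2)^{-3}$ satisfies \eqref{w} for any strength $w_0\ge0$, with $\gamma=10$ and $\ell$ a fixed fraction of $r_0$. The ground state $\psi$ is unique, positive, smooth and rapidly decreasing. It is the same with or without Bose symmetry imposed.

In terms of the chemical potential $\mu=E_N-E_{N-1}\ge0$ we define
\begin{equation}
\epsilon=\max\left(\mu,\ \hbar\omega,\ \hbar^2/m\ell^2\right),\qquad \kappa=\sqrt{m\epsilon}/\hbar ,
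\end{equation}
and we assume $\epsilon\le mc^2$. In a dilute gas with short-range forces the last entry is the largest, so $\epsilon$ does not depend on $N$.

We couple \eqref{H} to the metric by using the inverse metric in the kinetic energy and the geodesic distance in $w$. This gives the Irving--Kirkwood stress \cite{IK}, to which we add the stress of the trap:
\begin{align}
S&=T+\int_0^1W_s\,\d s+\sum_at_{\vec k}(\vec x_a),
\label{S}\\
T&=\frac1m\sum_ae^{-i\vec k\cdot\vec x_a}q_a,\qquad q_a=e_{ij}p_{ai}p_{aj},\\
W_s&=\frac12\sum_{a\ne b}u(\vec x_a-\vec x_b)\,e^{-i\vec k\cdot[s\vec x_a+(1-s)\vec x_b]},
\qquad u=-e_{ij}x_i\partial_jw .
\end{align}
Here $t_{\vec k}(\vec x)=e_{ij}\tau_{ij}(\vec k;\vec x)$, and $\tau_{ij}$ is the Fourier transform of the stress that an atom at $\vec x$ induces in the trapping field and the apparatus. Momentum conservation requires this term. We take the apparatus to be heavy and its response to be quasi-static.

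The details of $\tau_{ij}$ depend on the apparatus, and we need only its size. We allow a part attached to the atom and an extended part, characterized by a force $F$ and a length $D$:
\begin{gather}
t_{\vec k}=e^{-i\vec k\cdot\vec x}\theta_{\vec k}+f_{\vec k},\qquad
|\nabla^j\theta_{\vec k}|\le\gamma\kappa^j(\epsilon+U),\quad j=0,1,2,
\label{trap1}\\
\av{|f_{\vec k}|^2}^{1/2}\le F\min(D,1/k),\qquad
\av{|\nabla f_{\vec k}|^2}^{1/2}\le F,
\label{trap2}\\
\av{|\nabla(t_{\vec k}-t_0)|^2}^{1/2}\le FDk .
\label{trap3}
\end{gather}
The averages are over the position of one atom in the state $\psi$, and $t_0=e_{ij}\tau_{ij}(0;\vec x)$. Appendix B gives a momentum-conserving stress with these properties, in which $D$ is the size of the apparatus and $F$ is of order $m\omega^2D$.

From now on we set $\hbar=m=\epsilon=1$, and restore units in the results. Then $\Oc=c^2\ge1$. Write $\sum_at_{\vec k}(\vec x_a)=\Theta+\Phi$ according to \eqref{trap1}. Each of $O=T,W_s,\Theta$ has a recoil frequency $r\ge k^2/4$. It is $r=k^2/2$ for $T$ and $\Theta$, and $r=[s^2+(1-s)^2]k^2/2$ for $W_s$. In Appendix A we prove that
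\begin{align}
\|O\psi\|&\le9\gamma N,
\label{a}\\
\|K^{1/2}O\psi\|&\le8\gamma\sqrt N\,(1+k),
\label{b}\\
\|(K-r)O\psi\|&\le22\gamma N(1+k).
\label{c}
\end{align}
For any function $g$ of the positions, integration by parts gives
\begin{equation}
\|K^{1/2}g\psi\|^2=\frac12\sum_a\av{|\nabla_ag|^2}.
\label{fsum}
\end{equation}
It follows from \eqref{trap2} that
\begin{equation}
\|\Phi\psi\|\le NF\min(D,1/k),\qquad \|K^{1/2}\Phi\psi\|\le\sqrt N\,F .
\label{Phi}
\end{equation}
The factors $\sqrt N$ in \eqref{b} and \eqref{Phi} are what prevent a collective enhancement. They require no assumption about correlations in $\psi$.

\subsection{Bound on energy shift}

Consider first $\nu\le c^2$. Adding the terms of \eqref{S} and using \eqref{a}, \eqref{b} and \eqref{Phi}, we have
\begin{align}
\|S\psi\|^2&\le729\gamma^2N^2(1+F^2)(1+D^2),\\
\|K^{1/2}S\psi\|^2&\le1728\gamma^2N(1+F^2+k^2).
\end{align}
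We use the first entry of \eqref{min} below $\nu_0=1/[N(1+D^2)]$ and the second above it. With $\Lambda=1+\ln(c^2/\nu_0)$ this gives
\begin{equation}
\int_0^{c^2}\|S\|_\nu^2\,\d\nu\le1728\gamma^2N\left[(1+F^2)\Lambda+c^2\right].
\label{IR}
\end{equation}

For $\nu\ge c^2$ we have $k\ge1$, and the recoil of a single atom suppresses the coupling. The same mechanism operates in the electromagnetic Lamb shift with retardation \cite{Au}. To use it uniformly in $N$ we write, in the spirit of the commutator method of \cite{LY},
\begin{equation}
O\psi=r^{-1}\left[KO\psi-(K-r)O\psi\right].
\end{equation}
The operator $B=[\nu/(\nu+K)]^{1/2}$ satisfies $B\le1$ and $BK\le\sqrt{\nu K}$. Hence \eqref{b} and \eqref{c}, with $(1+k)/r\le8/k$, give
\begin{equation}
\|BO\psi\|\le\frac{\gamma}{k}\left(64\sqrt{N\nu}+176N\right).
\end{equation}
We add the three terms of this type and $\|B\Phi\psi\|\le NF/k$. The Cauchy--Schwarz inequality then yields
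\begin{equation}
\|BS\psi\|^2\le3.2\times10^5\gamma^2\,\frac{c^2}{\nu^2}\left[N\nu+N^2(1+F^2)\right],
\end{equation}
and therefore
\begin{equation}
\int_{c^2}^\Omega\|BS\psi\|^2\,\d\nu\le3.2\times10^5\gamma^2N\left[c^2\ln(\Omega/c^2)+N(1+F^2)\right].
\label{UV}
\end{equation}

To obtain $\Delta E$ we multiply \eqref{IR} and \eqref{UV} by $2\tp^2/\pi$ and sum over the two polarizations. In ordinary units, define
\begin{equation}
\mathcal A=\frac{\epsilon^3}{\hbar^2}+\frac{F^2}{m},\qquad
\mathcal B=\frac{\epsilon^2mc^2}{\hbar^2},\qquad
\Lambda=1+\ln\frac{N(1+\kappa^2D^2)mc^2}{\epsilon}.
\end{equation}
We have proved that, \emph{for every $N$ and every cutoff $\Omega$},
\begin{equation}
\boxed{\;|\Delta E|\le10^6\gamma^2\,N\tp^2
\left[\mathcal B\left(1+\ln_+\frac{\Omega}{\Oc}\right)+\mathcal A\,(\Lambda+N)\right]\;}
\label{main1}
\end{equation}
where $\ln_+=\max(\ln,0)$. The term $\mathcal AN$ in the bracket is absent if $\Omega\le\Oc$. Otherwise it is subdominant for $N<\mathcal B/\mathcal A$, which is about $10^{17}$ in the example of Section 4. In that range the cutoff $\Omega=N\Oc$ of \cite{WBM} allows at most $N\ln N$ growth.

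For the subtracted classical energy, \eqref{def}, \eqref{a} and \eqref{Phi} give directly
\begin{equation}
|E_\text{st}|\le2000\,N^2\left(\gamma^2\tp^2\mathcal B+GF^2D/c^4\right).
\label{Est}
\end{equation}
Thus there is no cubic growth even if nothing is subtracted from \eqref{E2}.

\subsection{Energy shift in an elongated trap}

To find the dependence on length we need $t_0$. Let the apparatus be a freely falling rigid body with its center of mass at the trap center. Let its second mass moments be $\int\rho\,y_iy_j\,\d^3y=J_i\delta_{ij}$, with $J_1=J_2$.

For a uniform strain the local inertial coordinates are $\boldsymbol\xi=(1+h/2)\vec x$. The tidal acceleration $\frac12\ddot h\boldsymbol\xi$ turns the body through the antisymmetric matrix $R_{ij}=\frac12h_{ij}(J_j-J_i)/(J_i+J_j)$. An atom therefore sees the potential $U((1+h/2-R)\vec x)$. Expanding to first order gives
\begin{equation}
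t_0=-m\sum_{i,j}\varpi_{ij}^2\,e_{ij}x_ix_j,\qquad
\varpi_{ij}^2=\frac{J_i\omega_i^2+J_j\omega_j^2}{J_i+J_j}.
\label{t0}
\end{equation}
We write $\vec x=(x,y,z)$ and set
\begin{equation}
\varpi=\varpi_{13},\qquad \omega_s^2=\omega^2+\omega_z^2,\qquad L^2=\av{z^2+x^2}.
\end{equation}
For an elongated cloud $L$ is the r.m.s.\ length. We take $\omega_s\le\Omega\le c\kappa$ and introduce the dimensionless quantity
\begin{equation}
\eta=\frac{\epsilon+(\epsilon+FD)\,\Omega L/c}{m\varpi^2L^2}.
\end{equation}
Below, $C$ denotes constants that depend only on $\gamma$.

For each mode we rotate the axes about $z$ so that $e_{23}=0$ and $e_{13}=\alpha\ge0$. By \eqref{pol}, $\overline{\alpha^2}=2/5$. Then
\begin{equation}
t_0=-2\varpi^2\alpha\,xz+t' ,
\end{equation}
where $t'$ is even in $z$ and satisfies $|\nabla^jt'|\le C(1+U)$ for $j\le2$. The length thus enters through $Y=\sum_ax_az_a$, the operator that excites the scissors mode \cite{Stringari}.

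Put $\vec v=(z,0,x)$ and $\D=\sum_a\vec v(\vec x_a)\cdot\nabla_a$, so that $KY\psi=-\D\psi$. Using \eqref{fsum}, the moments $m_j=\av{Y\psi,K^jY\psi}$ satisfy
\begin{equation}
m_1=\tfrac12NL^2,\qquad
m_3=\tfrac12\av{[\D,[\D,H]]}\le\tfrac12N(\omega_s^2L^2+C).
\label{m13}
\end{equation}
Here we used $(\vec v\cdot\nabla)^2U=\omega_s^2(x^2+z^2)$ and $|(\vec v\cdot\nabla)^2w|\le Cw$. The kinetic energy contributes $2(p_x^2+p_z^2)$ per atom to the double commutator, and the averages are bounded by \eqref{mom0}. It follows that
\begin{equation}
m_2\le\sqrt{m_1m_3}\le m_1\omega_s(1+C\eta).
\label{m2}
\end{equation}

\emph{Lower bound.} For each term $O$ of \eqref{S}, $O^\dagger\psi$ is the complex conjugate of $O\psi$. Hence $\av{Y\psi,KO\psi}=\frac12\av{[\D,O]}$. For $O=T$ or $W_s$, the commutator acts either on the phase, giving factors $\vec k\cdot\vec v$, or on $q_a$ or $u$. The operator $[\D,q_a]$ is quadratic in $\vec p_a$ with bounded coefficients, and $|\vec v\cdot\nabla u|\le Cw$. Since $\av{|\vec v|^2}=L^2$, the estimates \eqref{mom} give
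\begin{equation}
|\av{[\D,O]}|\le CN(1+kL).
\end{equation}
The term $t'$ contributes nothing, by reflection in $z$. By \eqref{trap3}, the term $t_{\vec k}-t_0$ contributes at most $\frac12NLFDk$ to $|\av{Y\psi,KS\psi}|$. Altogether,
\begin{equation}
|\av{Y\psi,KS\psi}|\ge2\varpi^2m_1(\alpha-C\eta).
\end{equation}
On the other hand, the Cauchy--Schwarz inequality gives
\begin{equation}
|\av{Y\psi,KS\psi}|^2\le\|S\|_\nu^2\,(\nu m_1+m_2).
\end{equation}
Combining these with \eqref{m2} and summing over modes, we obtain
\begin{equation}
\overline{\|S\|_\nu^2}\ge(1-C\eta)\,\frac45\,\frac{N\varpi^4L^2}{\nu+\omega_s}.
\label{low}
\end{equation}

\emph{Upper bound.} Evaluating $K^2Y\psi=[\D,H]\psi$ gives
\begin{equation}
(\omega_s^2-K^2)Y\psi=2\Pi\psi,\qquad
\Pi=\sum_ap_{ax}p_{az}-\sum_{a<b}(x\,\partial_zw)(\vec x_a-\vec x_b).
\end{equation}
The operator $\Pi$ has the form $T+W_s$ at $\vec k=0$. For $\zeta\ge0$, the number $[(\nu+\zeta)/(\nu+\omega_s)]^{1/2}$ lies between $1$ and $\zeta^2/\omega_s^2$, so
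\begin{equation}
\left|(\nu+\zeta)^{-1/2}-(\nu+\omega_s)^{-1/2}\right|
\le(\nu+\zeta)^{-1/2}\left|1-\zeta^2/\omega_s^2\right| .
\end{equation}
Applying this with $\zeta=K$ to the vector $K^{1/2}Y\psi$, we find
\begin{equation}
\|Y\|_\nu\le\sqrt{\frac{m_1}{\nu+\omega_s}}+\frac2{\omega_s^2}\|\Pi\|_\nu .
\end{equation}
Using $\varpi\le\omega_s$, \eqref{min}, \eqref{trap3} and \eqref{fsum}, we conclude that
\begin{align}
\|S\|_\nu\le{}&2\varpi^2\alpha\sqrt{\frac{m_1}{\nu+\omega_s}}+FDk\sqrt{\frac N{2\nu}}
\nonumber\\
&+\|T\|_\nu+\int_0^1\|W_s\|_\nu\,\d s+4\|\Pi\|_\nu+\Big\|\sum_at'(\vec x_a)\Big\|_\nu .
\label{up}
\end{align}
The square of the second term has $\nu$-integral $N(FD\Omega/c)^2/4\le N\eta^2\varpi^4L^2$. The operators on the second line obey \eqref{a} and \eqref{b} up to constants, with $k\le1$. As in \eqref{IR}, the square of each of these terms has $\nu$-integral at most $CN\Lambda$.

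We now insert \eqref{low} and \eqref{up} into \eqref{DE}, using Minkowski's inequality for the latter. In terms of
\begin{equation}
\boxed{\;\Delta E_L=\frac8{5\pi}\,\tp^2\,Nm\,\varpi^4L^2\,\ln\left(1+\frac\Omega{\omega_s}\right)\;}
\label{EL}
\end{equation}
the result is
\begin{equation}
(1-C\eta)\,\Delta E_L\;\le\;\Delta E\;\le\;
\left[(1+C\eta)\sqrt{\Delta E_L}+\frac{C\tp}{\hbar}\sqrt{N\epsilon^3\Lambda}\right]^2 .
\label{main2}
\end{equation}
The two sides agree when $\eta\ll1$ and $m\varpi^4L^2\gg\epsilon^3\Lambda/\hbar^2$. The lower bound needs only the first condition, and it remains a lower bound when the cutoff is raised to $\Oc$. The first power of $N$ in \eqref{main1} therefore cannot be lowered.

The interactions enter \eqref{EL} only through $L$, but the shape of the apparatus matters. For $\omega_z\ll\omega$ and equal $J_i$ the prefactor is $(2/5\pi)\tp^2Nm\omega^4L^2$. For a thin rod along the axis $\varpi\to\omega_z$, because the rod turns with the tide and carries the trap with it.

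\subsection{Shift of center of mass frequencies}

Spectroscopy measures differences of level shifts. We calculate these in the quadrupole approximation $\vec k=0$, which applies for $\omega\ll\Omega\ll c/D$. We use ordinary units here.

Decompose the trace-free part of $\int\sigma_{ij}\,\d^3y$ into components $\sigma_{ij}^{\zeta}$ that raise the energy by $\hbar\zeta$. The derivation of \eqref{DE}, with a principal value for downward transitions, gives the shift operator on any level:
\begin{equation}
\Delta H=\frac{4\tp^2}{5\pi\hbar}\sum_\zeta\zeta\ln\left|1+\frac\Omega\zeta\right|\,
\sigma_{ij}^{\zeta\,\dagger}\sigma_{ij}^{\zeta}.
\label{DH}
\end{equation}
The center of mass separates from $H$ for any $w$ \cite{Kohn}. By \eqref{t0} it also separates from the integrated stress. In terms of its ladder operators $b_i$, its contribution before removal of the trace is
\begin{equation}
-\frac{\hbar}{2\sqrt{\omega_i\omega_j}}
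\left[(\varpi_{ij}^2+\omega_i\omega_j)\,b_i^\dagger b_j^\dagger
+(\varpi_{ij}^2-\omega_i\omega_j)\,b_i^\dagger b_j+\text{h.c.}\right].
\label{cm}
\end{equation}
The total mass has cancelled, as in \cite{Toros}.

The frequencies in \eqref{cm} satisfy $|\zeta|\le2\omega$. For these, the weight in \eqref{DH} is the odd function $\varphi(\zeta)=\zeta\ln(\Omega/|\zeta|)$, up to terms that vanish as $\omega/\Omega\to0$. The terms $\pm\zeta$ then combine into a commutator, in which all products with internal operators cancel. With $n_i=b_i^\dagger b_i$ and $i\ne j$ we have
\begin{equation}
[b_i^2,b_i^{\dagger2}]=4n_i+2,\quad
[b_ib_j,b_i^\dagger b_j^\dagger]=n_i+n_j+1,\quad
[b_i^\dagger b_j,b_j^\dagger b_i]=n_i-n_j .
\end{equation}
Removing the trace multiplies the diagonal terms by $2/3$. Hence $\Delta H$ is a purely internal operator plus $\sum_i\hbar\,\delta\omega_i(n_i+\frac12)$, where
\begin{equation}
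\boxed{\;\delta\omega_i=\frac{4\tp^2}{5\pi}\Bigg[\frac83\,\omega_i^2\varphi(2\omega_i)
+\sum_{j\ne i}\sum_\pm\frac{(\varpi_{ij}^2\pm\omega_i\omega_j)^2}{2\omega_i\omega_j}\,
\varphi(\omega_j\pm\omega_i)\Bigg]\;}
\label{main3}
\end{equation}
This is independent of $N$, of $w$ and of the internal state. For equal $J_i$ and $\omega_z\to0$, the transverse shift has the finite limit
\begin{equation}
\frac{\delta\omega}{\omega}=\frac{(\omega\tp)^2}{15\pi}
\left[112\ln\frac{\Omega}{2\omega}+15\ln\frac\Omega\omega-3\right].
\label{line}
\end{equation}
Thus the $L^2$ term does not move the transverse line.

There are two checks on the normalization. For $N=1$ and $\omega_z\ll\omega$, the energy $\frac12\hbar\,\delta\omega_3$ reproduces \eqref{EL} with $L^2=\hbar/2m\omega_z$. Also, the pole in the $b_i^2$ transition gives the decay constant $\frac{32}{15}\tp^2\omega_i^3$ found in \cite{Toros,Malcolm}.

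\section{Concluding remarks}

Take the example of \cite{WBM}, with $N=10^8$ rubidium atoms and $\omega=2\pi\times1$~kHz. For the remaining parameters let $\ell=1$~nm, $\gamma=10$, $D=10$~cm and $F\le100\,m\omega^2D$. Then $\epsilon/k_\text{B}\approx6$~mK, far above the chemical potential of a dilute condensate. We find $\tp^2\mathcal B\approx3\times10^{-47}\hbar\omega$ and $\mathcal B/\mathcal A>10^{17}$. With the cutoff $\Omega=Nmc^2/\hbar$, Eq.~\eqref{main1} gives
\begin{equation}
\frac{|\Delta E|}{\hbar\omega}<10^{-29},
\end{equation}
in place of $0.5\%$. By \eqref{Est}, the subtracted energy is below $10^{-25}\hbar\omega$. For $L=1$~cm and equal $J_i$, the term \eqref{EL} is about $10^{-63}\hbar\omega\ln(\Omega/\omega)$. The relative line shift \eqref{line} is of order $10^{-78}$.

Two features of \eqref{old} account for the difference. First, the geodesic equation $\ddot x^i=-v\dot h_{1i}$ of \cite{WBM}, with zero initial data, integrates to $x^i=vt\,h_{1i}(0)-v\int_0^th_{1i}\,\d t'$. The growth $\av{(x^i)^2}\propto\Omega^2t^2$ comes from the first term alone. That term is a drift caused by the transverse canonical momentum which the initial condition assigns to the particle. Second, a short graviton gives its momentum to individual atoms. Recoil therefore sets in at $mc^2/\hbar$, whatever the total mass.

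Our results concern the one-graviton contribution at zero temperature, for smooth repulsive forces and a heavy apparatus obeying \eqref{trap1}--\eqref{trap3}. They do not determine the local couplings that a complete theory of gravity may add. Within these limits, increasing the atom number or the length of a laboratory trap cannot make the gravitational Lamb shift observable.

\section*{Appendix A: Ground state estimates}

We use $\hbar=m=\epsilon=1$, so that $\mu\le1$, $\omega\le1$ and $\ell\ge1$. Define
\begin{equation}
V_a=1+U(\vec x_a)+\sum_{b\ne a}w(\vec x_a-\vec x_b).
\end{equation}
From \eqref{w}, $|\nabla U|\le\sqrt{2U}\le1+U$ and $|\nabla^2U|\le\sqrt3$ we have
\begin{equation}
|\nabla_aV_a|\le V_a,\qquad|\nabla_a^2V_a|\le2V_a,\qquad\sum_b|\nabla_bV_a|^2\le2V_a^2 .
\label{dV}
\end{equation}
Here $\nabla^2$ is the Hessian, and the Laplacian will be written $\triangle$.

Let $H'\ge0$ be the Hamiltonian of atoms $2,\dots,N$ minus $E_{N-1}$. Then
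\begin{equation}
K+\mu+1=A+V_1,\qquad A=\tfrac12p_1^2+H'\ge0 .
\label{split}
\end{equation}
Taking the expectation in $\psi$ gives
\begin{equation}
\av{p_1^2}\le2,\qquad\av{V_1}\le2 .
\label{mom0}
\end{equation}
For any smooth, rapidly decreasing $\phi$, integration by parts and \eqref{dV} give
\begin{equation}
\text{Re}\av{V_1\phi,A\phi}
=\av{V_1^{1/2}\phi,AV_1^{1/2}\phi}-\frac12\sum_b\|\phi\nabla_bV_1^{1/2}\|^2
\ge-\frac14\av{\phi,V_1\phi}.
\end{equation}
Applying \eqref{split} to $\phi$ and taking the scalar product with $V_1\phi$, we obtain the first of
\begin{equation}
\|V_1\phi\|\le\|K\phi\|+\tfrac94\|\phi\|,\qquad
\|p_1^2\phi\|\le4\|K\phi\|+\tfrac{17}2\|\phi\| .
\end{equation}
The second follows from \eqref{split} and $\|p_1^2\phi\|\le2\|A\phi\|$, which holds because $p_1^2$ and $H'$ commute and are non-negative. This is a many-body version of the standard separation inequality for Schr\"odinger operators.

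We apply these bounds to $\phi=\psi$. We then apply them to the vector $\phi=\nabla_1\psi$, for which $K\phi=-(\nabla_1V_1)\psi$. By symmetry, for every $a$,
\begin{equation}
\|V_a\psi\|\le3,\quad\|p_a^2\psi\|\le9,\quad
\|V_a\nabla_a\psi\|\le6,\quad\big\||\vec p_a|^3\psi\big\|\le22 .
\label{mom}
\end{equation}

Now let $O=W_s$ or $\Theta$. From \eqref{w} we have $|\nabla^ju|\le(j+1)\gamma w$ for $j\le2$. Together with \eqref{trap1} this gives
\begin{gather}
|O|\le\gamma\sum_aV_a,\qquad|\nabla_aO|\le2\gamma(1+k)V_a,
\label{O1}\\
\Big|\frac12\sum_a\triangle_aO+rO\Big|\le3\gamma(1+k)\sum_aV_a .
\label{O2}
\end{gather}
In \eqref{O2}, $rO$ cancels the terms in which both derivatives act on the phase. Eqs.~\eqref{a} and \eqref{b} follow from \eqref{O1}, \eqref{fsum} and \eqref{mom}. Eq.~\eqref{c} follows from \eqref{mom}--\eqref{O2} and the identity
\begin{equation}
KO\psi=-\sum_a\left(\tfrac12\psi\,\triangle_aO+\nabla_aO\cdot\nabla_a\psi\right).
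\end{equation}

For $O=T$, Eq.~\eqref{a} follows from $|q_a|\le p_a^2$. We also have
\begin{equation}
(K-\tfrac12k^2)\,e^{-i\vec k\cdot\vec x_a}q_a\psi
=e^{-i\vec k\cdot\vec x_a}\left(-\vec k\cdot\vec p_a\,q_a+[V_a,q_a]\right)\psi .
\end{equation}
Since $|[V_a,q_a]\psi|\le2V_a(\psi+|\nabla_a\psi|)$, the right side has norm at most $22k+18$. This proves \eqref{c}.

It remains to prove \eqref{b} for $T$. Because $e_{ij}k_j=0$, the phases commute with every $e_{ij}p_{aj}$. Also $T^\dagger\psi$ is the complex conjugate of $T\psi$. With $V$ the total potential in \eqref{H}, we therefore have
\begin{equation}
2\|K^{1/2}T\psi\|^2=\av{[T^\dagger,[H,T]]}
=k^2\sum_a\av{q_a^2}+\sum_{a,b}\av{e^{i\vec k\cdot(\vec x_a-\vec x_b)}[q_a,[V,q_b]]}.
\end{equation}
Denoting derivatives of $V$ by subscripts, the commutator is
\begin{equation}
[q_a,[V,q_b]]=e_{ij}e_{ln}\left(2p_{aj}V_{ai,bl}\,p_{bn}+2p_{bn}V_{ai,bl}\,p_{aj}-V_{ai,aj,bl,bn}\right).
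\end{equation}
For $a\ne b$ only $w(\vec x_a-\vec x_b)$ contributes, so the double sum is controlled by the $V_a$. Using \eqref{w}, \eqref{dV}, \eqref{mom0} and \eqref{mom}, we find
\begin{align}
2\|K^{1/2}T\psi\|^2&\le81Nk^2+\sum_a\int V_a\left(12|\nabla_a\psi|^2+2\psi^2\right)\d^{3N}x
\nonumber\\
&\le N(81k^2+112),
\end{align}
which implies \eqref{b}.

\section*{Appendix B: A simple trap stress}

Let $\vec g=-\nabla U(\vec x)$ be the force on an atom. Put $\chi=e^{-k^2D^2/2}$ and $I=\int_0^1e^{-is\vec k\cdot\vec x}\,\d s$. Consider the symmetric tensor
\begin{align}
\tau_{ij}={}&ie^{-i\vec k\cdot\vec x}\,\frac{1-\chi}{k^2}
\left(k_ig_j+k_jg_i-\delta_{ij}\,\vec k\cdot\vec g\right)
\nonumber\\
&+\chi\left[\left(I-\tfrac12\right)(g_ix_j+g_jx_i)
+\frac{1-I}{\vec k\cdot\vec x}\,(\vec k\cdot\vec g)\,x_ix_j\right].
\label{ex}
\end{align}
It is smooth in $\vec k$ and satisfies
\begin{equation}
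-ik_j\tau_{ij}=g_ie^{-i\vec k\cdot\vec x}-\chi g_i
+\tfrac i2\chi\left(g_i\,\vec k\cdot\vec x-x_i\,\vec k\cdot\vec g\right).
\end{equation}
The first term is the force on the atom. The other two are the reaction force and torque on a rigid body with a Gaussian mass density of width $D$. Momentum and angular momentum are thus conserved.

The first line of \eqref{ex} vanishes on contraction with $e_{ij}$, and at $\vec k=0$ the second gives \eqref{t0} with equal $J_i$. As functions of $\vec k\cdot\vec x$, both $I$ and $(1-I)/(\vec k\cdot\vec x)$ are bounded and have bounded derivatives. Suppose that the cloud fits inside the apparatus, in the sense that $\av{|\vec x|^6}\le D^6$. Since $|\vec g|\le m\omega^2|\vec x|$, conditions \eqref{trap1}--\eqref{trap3} then hold with $\theta_{\vec k}=0$ and with $F$ a numerical multiple of $m\omega^2D$.

\end{document}
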